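\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\title[Regular vertex algebras at negative level]{Regular vertex algebras with unbounded conformal weights from $W$-algebras at negative level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}
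\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\til}{\widetilde}
\newcommand{\tens}{\boxtimes}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Gad}{G_{\mathrm{ad}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Zhu}{Zhu}
\DeclareMathOperator{\rep}{Rep}
\DeclareMathOperator{\wt}{wt}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\g$ be a simply-laced simple Lie algebra of rank $r$ with root lattice $Q$ and weight lattice $P$. For each integer $p\geq 1$, we construct a simple conformal vertex algebra $\cW(-p)_Q$ whose orbifold by the adjoint group is the principal $W$-algebra of $\g$ at level $-h^\vee-1/p$. Its conformal weights have no lower bound. We show that its finitely generated weak modules have finite length and that it has exactly $p^r\vert P/Q\vert$ simple weak modules. We then prove that $\cW(-1)_Q$ is regular. For $\g=\mathfrak{sl}_2$, this settles a question of McRae and Yang on their algebra $\cW(-1)$ of central charge $25$. The main tool, valid for every simple Lie algebra, is a theorem that finitely generated weak $W$-algebra modules with trivial monodromy against one degenerate field are $C_1$-cofinite. As an application, we realize the chiral universal centralizer of $SL_2$ at level $-1$ as a $PSL_2(\CC)$-orbifold of a regular vertex algebra with a single simple module.
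\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic problem in the theory of vertex algebras is to find those which are \textit{regular}, meaning that every weak module is a direct sum of simple modules. For vertex operator algebras, this problem is usually approached through Zhu algebras and $C_2$-cofiniteness \cite{ABD}. Both tools depend on a lower bound for the conformal weights, and little is known without one. The standard examples are the vertex algebras of even lattices which are not positive definite \cite{DLM}, where the proof rests on the Heisenberg subalgebra. In this paper, we prove regularity for a family of vertex algebras with unbounded weights of a different kind, one for each simply-laced simple Lie algebra. We also classify the simple weak modules for a larger family.

The smallest of these algebras was constructed by McRae and Yang \cite{MY}. They showed that the simple $C_1$-cofinite Virasoro modules at central charges $1$ and $25$ generate braid-reversed equivalent tensor categories. Transporting the affine vertex operator algebra $L_1(\mathfrak{sl}_2)$ along this equivalence, they obtained a simple conformal vertex algebra $\cW(-1)$ of central charge $25$. They found two simple $\cW(-1)$-modules and suggested in \cite[Section 7]{MY} that $\cW(-1)$ may be regular. The obstacle they identified is that tensor category methods only see modules which are unions of $C_1$-cofinite Virasoro modules. Much more is now known about categories of $C_1$-cofinite modules (see for example \cite{AL, Mc3}), but those results do not say which weak modules are $C_1$-cofinite.

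Our first result removes this obstacle for every simple Lie algebra $\g$. Let $W^k(\g)$ be the principal $W$-algebra at level $k$. For a dominant integral weight $\lambda$, let $T_\lambda$ be the Drinfeld-Sokolov reduction of the Weyl module of highest weight $\lambda$. The vacuum channel of the operator product expansion of $T_\lambda$ with $T_{\lambda^*}$ is a series of elements of $W^k(\g)$, so it acts on any weak module. We say that the module has \textit{trivial $\lambda$-monodromy} if this action is meromorphic in both insertion points (Definition \ref{def:trivial}).

\begin{thm}\label{thm:main1}
Let $\g$ be a simple Lie algebra, let $k+h^\vee\notin\QQ_{\geq 0}$, and let $\lambda\neq 0$ be a dominant integral weight. Then every finitely generated weak $W^k(\g)$-module with trivial $\lambda$-monodromy is a $C_1$-cofinite grading-restricted generalized module.
\end{thm}

The proof bounds the singular support of the module. Its main input is that a certain Knizhnik-Zamolodchikov equation with an irregular singularity has no polynomial solution in the vacuum channel, unless its irregular term is nilpotent.

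Now let $\g$ be simply laced of rank $r$, with simply connected group $G$ and adjoint group $\Gad$. Write $Q$ and $P$ for the root and weight lattices, $P_+$ for the dominant integral weights, and $E_\lambda$ for the simple $\g$-module of highest weight $\lambda$. The Feigin-Tipunin algebras \cite{FT, Su} are extensions of $W^k(\g)$ at $k+h^\vee=1/p$. We construct their counterparts at $k+h^\vee=-1/p$ and classify the simple weak modules:

\begin{thm}\label{thm:main2}
Let $\g$ be simply laced, $p\in\ZZ_+$, and $k=-h^\vee-1/p$.
\begin{enumerate}
\item There is a simple conformal vertex algebra extension $\cW(-p)_Q$ of $W^k(\g)$ with an action of $\Gad$ such that
\begin{equation*}
\cW(-p)_Q\cong\bigoplus_{\lambda\in P_+\cap Q}E_\lambda^*\otimes T_\lambda
\end{equation*}
as a $\Gad\times W^k(\g)$-module. The $W^k(\g)$-modules $T_\lambda$ are simple.

\item Every weak $\cW(-p)_Q$-module is a union of finite-length $C_1$-cofinite $W^k(\g)$-modules, and every finitely generated weak $\cW(-p)_Q$-module has finite length.

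\item There are exactly $p^r\vert P/Q\vert$ simple weak $\cW(-p)_Q$-modules up to isomorphism, and all are semisimple as $W^k(\g)$-modules.
\end{enumerate}
\end{thm}

Here $T_\lambda$ has lowest conformal weight $-\frac{p}{2}(\lambda,\lambda)-(p+1)(\lambda,\rho)$. For $\g=\mathfrak{sl}_2$, algebras as in part (1) were constructed in \cite{MY} for $p=1$ and by McRae \cite{Mc2} for $p\geq 2$. Our main result concerns $p=1$:

\begin{thm}\label{thm:main3}
For every simply-laced $\g$, the conformal vertex algebra $\cW(-1)_Q$ is regular. Each of its weak modules is a direct sum of the simple modules
\begin{equation*}
A_\gamma=\bigoplus_{\lambda\in P_+\cap\gamma}E_\lambda^*\otimes T_\lambda,\qquad\gamma\in P/Q.
\end{equation*}
In particular, the McRae-Yang algebra $\cW(-1)$ is regular.
\end{thm}

Thus the modular tensor category of $\cW(-1)$-modules found in \cite[Theorem 1.3]{MY} contains all finitely generated weak modules. As an application, we glue $\cW(-1)_Q$ to the lattice vertex operator algebra $V_Q=L_1(\g)$, in the way that a lattice is glued to its negative to give a unimodular lattice:

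\begin{thm}\label{thm:main4}
For $p=1$, the space $B=\bigoplus_{\gamma\in P/Q}A_\gamma\otimes V_\gamma$, where the $V_\gamma$ are the simple $V_Q$-modules, is a simple conformal vertex algebra, and every weak $B$-module is a direct sum of copies of $B$. For $\g=\mathfrak{sl}_2$, the algebra $B$ has central charge $26$ and contains Arakawa's chiral universal centralizer $\mathbf{I}^{-1}_{SL_2}$ as a $PSL_2(\CC)$-orbifold.
\end{thm}

Several of our techniques have antecedents. The filtration in the proof of Theorem \ref{thm:main1} is the standard one (see \cite{Li2}), and graded covers of weak modules appear in \cite{DY}. The reduction of intertwining operators is studied at irrational levels in \cite{AL}. Theorem \ref{thm:universal} below is an algebraic analogue of the main result of \cite{Mc1} on compact orbifolds. The passage to equivariant modules follows the pattern of the small quantum group \cite{AG}, and the use of Zhu algebras to exclude self-extensions is in the spirit of \cite{GK2}.

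For $p\geq 2$, the number $p^r\vert P/Q\vert$ suggests that weak $\cW(-p)_Q$-modules are governed by a small quantum group. We do not determine the extensions between simple modules in that case, and we neither use nor construct a tensor structure on $W^k(\g)$-modules.

The paper is organized as follows. Section \ref{sec:prelim} collects known results. In Section \ref{sec:monodromy} we prove Theorem \ref{thm:main1}, and in Section \ref{sec:orbifold} we construct $\cW(-p)_Q$. Section \ref{sec:intw} treats intertwining operators involving $T_\lambda$. We prove Theorems \ref{thm:main2}, \ref{thm:main3}, and \ref{thm:main4} in Sections \ref{sec:simple}, \ref{sec:regular}, and \ref{sec:centralizer}. The appendices contain results on equivariant modules and on affine Lie algebras which do not involve $W$-algebras.

\section{Preliminaries}\label{sec:prelim}

A \textit{weak module} for a conformal vertex algebra $V$ is a module for the underlying vertex algebra, with no grading assumed. We write $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$. Let $v$ be a vector in a weak module $M$. Then the vectors $a_{(n)}v$ span a submodule, and the $a\in V$ with $Y(a,z)v=0$ form an ideal \cite[Section 4.5]{LL}. Moreover, for $a,b\in V$ and large $K,N\in\NN$, the series
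\begin{equation}\label{eqn:comm}
\begin{aligned}
\Theta(z_1,z_2)&=(z_1-z_2)^K z_1^N z_2^N\, Y(a,z_1)Y(b,z_2)v\\
&=(z_1-z_2)^K z_1^N z_2^N\, Y(b,z_2)Y(a,z_1)v
\end{aligned}
\end{equation}
lies in $M[[z_1,z_2]]$, and
\begin{equation}\label{eqn:assoc}
\Theta(x+y,y)=x^K(x+y)^N y^N\, Y(Y(a,x)b,y)v.
\end{equation}

Now let $V$ be an $\NN$-graded vertex operator algebra. We follow \cite{HLZ} for generalized modules, grading restrictions, contragredients $M'$, and intertwining operators, which may be logarithmic. Skew-symmetry and adjoints give isomorphisms of spaces of intertwining operators
\begin{equation}\label{eqn:S3}
I\binom{M_3}{M_1\,M_2}\cong I\binom{M_3}{M_2\,M_1}\cong I\binom{M_2'}{M_1\,M_3'}.
\end{equation}
The \textit{image} of an intertwining operator is the submodule spanned by its coefficients. The subspace $C_1(M)$ is spanned by the $a_{(-1)}v$ with $\wt a>0$, and $C_2(M)$ is spanned by all $a_{(-2)}v$.

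We write $\Zhu(V)$ for the Zhu algebra and $\Zhu(M)$ for the Frenkel-Zhu bimodule. If $M$ is a simple $C_1$-cofinite grading-restricted module, then $\Zhu(M)$ is finitely generated on each side, since both actions of $a$ are given by $a_{(-1)}$ plus modes of lower weight. We will use the following \cite{FZ, HY}:

\begin{prop}\label{prop:FZ}
Let $\cY$ be an intertwining operator of type $\binom{M_3}{M_1\,M_2}$, where $M_2$ and $M_3$ are $\NN$-graded. Then the degree-$0$ component of $\cY(\cdot,1)$ induces a $\Zhu(V)$-module map
\begin{equation*}
\Zhu(M_1)\otimes_{\Zhu(V)}M_2(0)\longrightarrow M_3(0).
\end{equation*}
If $M_2(0)$ generates $M_2$, its image is the degree-$0$ part of the image of $\cY$.
\end{prop}

Let $\g$ be a simple Lie algebra of rank $r$ with Cartan subalgebra $\h$. We identify $\g$ and $\h$ with their duals using the invariant form for which long roots have square length $2$. Set $\lambda^*=-w_0\lambda$, so that $E_{\lambda^*}\cong E_\lambda^*$, and set $c_\lambda=(\lambda,\lambda+2\rho)$. Throughout,
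\begin{equation*}
\kappa=k+h^\vee\notin\QQ_{\geq 0}.
\end{equation*}
For a finite-dimensional $\g$-module $E$, let $\VV(E)$ be the Weyl module for the affine vertex operator algebra $V^k(\g)$, and set $\VV_\lambda=\VV(E_\lambda)$. Its lowest conformal weight is $c_\lambda/2\kappa$. In particular, $V^k(\g)$ is simple and self-contragredient.

The principal Drinfeld-Sokolov reduction $H(M)$ is the degree-$0$ cohomology of a complex $M\otimes\Lambda$, where $\Lambda$ is the ghost vertex superalgebra. We set
\begin{equation*}
W=W^k(\g)=H(V^k(\g)),\qquad T(E)=H(\VV(E)),\qquad T_\lambda=T(E_\lambda).
\end{equation*}
The $T(E)$ are grading-restricted $W$-modules with semisimple $L_0$. Since the differential is a zero mode, an intertwining operator $\cY$ among Weyl modules, tensored with the vertex operator of $\Lambda$, induces an intertwining operator $H(\cY)$ among their reductions.

Let $\cS=f+\g^e$ be the Slodowy slice at the principal nilpotent element $f$. Its only nilpotent element is $f$. For $s\in\cS$, let $\eps_s:\VV(E)\otimes\Lambda\rightarrow E$ be the linear map which is the identity on $E\otimes\vac$ and satisfies
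\begin{equation}\label{eqn:eps}
\eps_s(\phi_{(-m)}a)=\delta_{m,1}\,\phi(s)\,\eps_s(a)
\end{equation}
for $m\geq 1$ and every current or ghost generator $\phi$. Here $\phi(s)=(\phi,s)$ for a current $\phi\in\g$, and $\phi(s)=0$ for a ghost. The next theorem is due to Arakawa (\cite{Ar2}; see also \cite[Sections 2 and 7]{Ar3}):

\begin{thm}\label{thm:C2}
The maps $\eps_s$ descend to $T(E)$ and induce an isomorphism
\begin{equation*}
T(E)/C_2(T(E))\cong E\otimes\CC[\cS].
\end{equation*}
The algebra $W$ has homogeneous strong generators $w^1,\ldots,w^r$ of positive weights $d_1,\ldots,d_r$, and their images in $W/C_2(W)\cong\CC[\cS]$ are coordinates on $\cS$ centered at $f$.
\end{thm}

In particular, $\eps_f$ induces an isomorphism $T(E)/C_1(T(E))\cong E$. For $E=E_\lambda$, a vector of $\h$-weight $\mu$ corresponds to conformal weight $c_\lambda/2\kappa-(\mu,\rho^\vee)$.

For the rest of this section, let $\g$ be simply laced. The Miura map embeds $W$ conformally in a rank-$r$ Heisenberg vertex operator algebra and identifies $\Zhu(W)$ with the Weyl-invariant polynomials on $\h$ \cite{Ar1, ACL}. Thus each $\nu\in\h$ defines a character of $\Zhu(W)$ and a simple $W$-module $\cL(\nu)$, which depend only on the Weyl group orbit of $\nu$. The lowest conformal weight of $\cL(\nu)$ is
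\begin{equation}\label{eqn:weight}
h(\nu)=\frac{(\nu,\nu)-(\nu_0,\nu_0)}{2\kappa},\qquad\text{where}\quad\nu_0=(1-\kappa)\rho.
\end{equation}
We label the Fock modules $\pi_\nu$ so that the generating vector has character $\nu$; the Heisenberg algebra itself is $\pi_{\nu_0}$. The diagram automorphism $-w_0$ induces an automorphism $\sigma$ of $W$, and since $\pi_\nu'\cong\pi_{-\nu}$, twisting by $\sigma$ gives
\begin{equation}\label{eqn:sigma}
T_\lambda^\sigma\cong T_{\lambda^*},\qquad\cL(\nu)^\sigma\cong\cL(\nu)'.
\end{equation}
We need three more known facts:

\begin{thm}\label{thm:known}
Let $\lambda,\mu\in P_+$.
\begin{enumerate}
\item The bimodule $\Zhu(T_\lambda)$ is supported on pairs of characters $(\nu+\beta,\nu)$, where $\nu\in\h$ and $\beta$ is a weight of $E_\lambda$.

\item Every simple subquotient of a highest-weight $W$-module with highest weight $\nu$ is isomorphic to $\cL(\nu')$ for some $\nu'\in\nu+Q$.

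\item Let $T_{\lambda,\mu}$ be the Arakawa-Frenkel module, that is, the reduction of the spectral flow of $\VV_\lambda$ by $\mu$, so that $T_{\lambda,0}=T_\lambda$. There is a homomorphism $T_{\lambda,\mu}\rightarrow\pi_{\nu_0+\lambda-\kappa\mu}$ whose image contains the generating vector.
\end{enumerate}
\end{thm}

Part (1) follows from Kostant's theorem \cite{Ko}, since $\Zhu(T_\lambda)$ is the reduction of the Harish-Chandra bimodule $E_\lambda\otimes U(\g)$ by \cite[Section 8]{Ar3}. Part (2) holds because the ``$-$''-reduction is exact, sends Verma modules to Verma modules, and sends simple modules to simple modules or zero \cite{Ar1}. The map in part (3) is the reduction of the map from $\VV_\lambda$ to a Wakimoto module \cite{AF}.

\section{Weak modules with trivial monodromy}\label{sec:monodromy}

In this section $\g$ is any simple Lie algebra. Since $V^k(\g)$ is self-contragredient, the space of intertwining operators of type $\binom{V^k(\g)}{\VV_\lambda\,\VV_{\lambda^*}}$ is spanned by one operator $\cY_\lambda$, normalized so that
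\begin{equation*}
\cY_\lambda(e,x)e'\in x^{-c_\lambda/\kappa}\big(\langle e,e'\rangle\vac+xV^k(\g)[[x]]\big)
\end{equation*}
for $e\in E_\lambda$ and $e'\in E_\lambda^*$. Set $\cE_\lambda=H(\cY_\lambda)$. For homogeneous $a\in T_\lambda$ and $b\in T_{\lambda^*}$, write
\begin{equation*}
\cE_\lambda(a,x)b=x^{-\wt a-\wt b}\sum_{n\geq 0}u_n(a,b)\,x^n,\qquad u_n(a,b)\in W_{(n)}.
\end{equation*}

\begin{defi}\label{def:trivial}
A weak $W$-module $M$ has \textit{trivial $\lambda$-monodromy} if for all homogeneous $a\in T_\lambda$, $b\in T_{\lambda^*}$ and all $v\in M$, there exists $N\in\NN$ such that
\begin{equation}\label{eqn:trivial}
(x+y)^N y^N\sum_{n\geq 0}Y(u_n(a,b),y)v\,x^n\in M[[x,y]].
\end{equation}
\end{defi}

We first study the images of the $u_n(a,b)$ in $\CC[\cS]$. A lemma reduces this to a question about the affine Lie algebra:

\begin{lem}\label{lem:reduction}
Let $\cY$ be an intertwining operator of type $\binom{\VV(E'')}{\VV(E)\,\VV(E')}$ and let $s\in\cS$. Define $\psi(x):E\otimes E'\rightarrow E''\lbrace x\rbrace$ by $\psi(x)(e\otimes e')=\eps_s(\cY(e,x)e')$. Then for $a\in T(E)$ and $b\in T(E')$, there is $q_{a,b}\in(E\otimes E')[x^{-1}]$ such that
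\begin{equation*}
\eps_s(H(\cY)(a,x)b)=\psi(x)\,q_{a,b},
\end{equation*}
and the vectors $q_{a,b}$ span $E\otimes E'\otimes\CC(x)$ over $\CC(x)$.
\end{lem}
\begin{proof}
We work in the BRST complexes and continue to write $\cY$ for $\cY\otimes Y_\Lambda$. Let $\phi$ be a current or ghost generator and let $m\geq 1$. By \eqref{eqn:eps} and the iterate and commutator formulas, both
\begin{equation*}
\eps_s(\cY(\phi_{(-m)}a,x)b)\qquad\text{and}\qquad\eps_s(\cY(a,x)\phi_{(-m)}b)
\end{equation*}
equal $\delta_{m,1}\phi(s)\eps_s(\cY(a,x)b)$ plus a finite linear combination of the series
\begin{equation*}
x^{-m-i}\eps_s(\cY(a,x)\phi_{(i)}b),\qquad x^{-m-i}\eps_s(\cY(\phi_{(i)}a,x)b),\qquad i\geq 0.
\end{equation*}
The modes $\phi_{(i)}$ with $i\geq 0$ do not increase the length of a PBW monomial. So by induction on the total length of $a$ and $b$, we get $\eps_s(\cY(a,x)b)=\psi(x)q_{a,b}$, where $q_{a,b}$ is a polynomial in $x^{-1}$ with constant term $\eps_s(a)\otimes\eps_s(b)$.

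By Theorem \ref{thm:C2}, there are cocycles $a_i$ and $b_j$ whose images under $\eps_s$ are bases of $E$ and $E'$. The determinant of the vectors $q_{a_i,b_j}$ then has non-zero constant term.
\end{proof}

\begin{prop}\label{prop:nonvanishing}
Let $\lambda\neq 0$ and $s\in\cS\setminus\lbrace f\rbrace$. Then there are homogeneous $a\in T_\lambda$ and $b\in T_{\lambda^*}$ such that $\eps_s(u_n(a,b))\neq 0$ for infinitely many $n$.
\end{prop}
\begin{proof}
Formula \eqref{eqn:eps} defines $\eps_s$ on $V^k(\g)$ for every $s\in\g$. So for every $s\in\g$, the operator $\cY_\lambda$ gives a series
\begin{equation*}
\psi(x)=x^{-c_\lambda/\kappa}\sum_{n\geq 0}\psi_n(s)\,x^n,\qquad\psi_n(s)\in(E_\lambda\otimes E_\lambda^*)^*,
\end{equation*}
as in Lemma \ref{lem:reduction}. Each $\psi_n$ is a $G$-equivariant polynomial function of $s$, and $\psi_0$ is the canonical pairing.

Let $\lbrace J^i\rbrace$ be an orthonormal basis of $\g$ and let $\Omega=\sum_i J^i\otimes J^i$. The Sugawara formula gives $\kappa L_{-1}e=\sum_i J^i_{(-1)}J^i e$ for $e\in E_\lambda$. Together with the iterate formula, this yields
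\begin{equation}\label{eqn:KZ}
\kappa\,\frac{d}{dx}\psi(x)=\psi(x)\circ\left(s\otimes 1+\frac{\Omega}{x}\right).
\end{equation}
Set $D=\Omega+c_\lambda$, which is half the Casimir operator of $E_\lambda\otimes E_\lambda^*$. With $\psi_{-1}=0$, equation \eqref{eqn:KZ} reads
\begin{equation}\label{eqn:recursion}
\psi_n(s)\circ(\kappa n-D)=\psi_{n-1}(s)\circ(s\otimes 1).
\end{equation}

Suppose the proposition fails for some $s\in\cS\setminus\lbrace f\rbrace$. By Lemma \ref{lem:reduction}, the power series $x^{c_\lambda/\kappa}\psi(x)$ is then a rational function. By \eqref{eqn:KZ} it has no poles in $\CC^\times$, so it is a polynomial. The condition that $\psi_n(s)=0$ for all $n$ above a given bound is closed and $G$-invariant, so it also holds for the semisimple part of $s$. This semisimple part is non-zero because $s$ is not nilpotent. We may therefore replace $s$ by a non-zero element of $\h$.

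Let $d$ be maximal with $\psi_d(s)\neq 0$, and let $\Pi$ be the projection onto $\ker(s\otimes 1)$ along the other eigenspaces of $s\otimes 1$. Taking $n=d+1$ in \eqref{eqn:recursion} gives $\psi_d(s)=\psi_d(s)\circ\Pi$. Taking $n=d$ and composing with $\Pi$ then gives
\begin{equation*}
\psi_d(s)\circ\Pi(\kappa d-D)\Pi=0.
\end{equation*}
So $\kappa d$ is an eigenvalue of $\Pi D\Pi$ on the image of $\Pi$.

These eigenvalues are rational. Indeed, on the image of $\Pi$, the operator $\Pi\Omega\Pi$ agrees with the Casimir tensor of the Levi subalgebra which centralizes $s$. They are also positive. For a Hermitian form invariant under the compact form of $G$, the projection $\Pi$ is orthogonal and $D$ is positive semidefinite, with kernel spanned by the invariant vector. That vector is not in the image of $\Pi$, because $s$ acts non-trivially on $E_\lambda$. Thus $\kappa d\in\QQ_{>0}$, contradicting $\kappa\notin\QQ_{\geq 0}$.
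\end{proof}

We can now prove the first main theorem:

\begin{proof}[Proof of Theorem \ref{thm:main1}]
It is enough to treat a module $M$ generated by one vector $v$. Write $u_n=u_n(a,b)$. The coefficients of the negative powers of $y$ in \eqref{eqn:trivial} give the relations
\begin{equation}\label{eqn:relations}
\sum_{i=0}^N\binom{N}{i}(u_{n-i})_{(j-i)}v=0\qquad\text{for all}\ n\geq 0,\ j\geq 2N,
\end{equation}
where $u_m=0$ for $m<0$. Make $M[t,t^{-1}]$ a weak module by letting $u_{(j)}$ act as $u_{(j)}\otimes t^{\wt u-j-1}$, and let $\til{M}$ be the submodule generated by $\til{v}=v\otimes 1$. It is graded by powers of $t$ and surjects onto $M$. Each relation \eqref{eqn:relations} is homogeneous, so it also holds for $\til{v}$. It suffices to prove the conclusion for $\til{M}$.

Let $F_m\til{M}$ be the span of the vectors $a^1_{(n_1)}\cdots a^l_{(n_l)}\til{v}$, where the $a^i\in W$ are homogeneous of total weight at most $m$. By the commutator formula, the modes induce commuting operators on $R=\mathrm{gr}_F\til{M}$. Since $R$ is cyclic, it is a commutative algebra, and it has countable dimension. For homogeneous $u\in W$, let $u(y)\in R((y))$ be the symbol of $Y(u,y)\til{v}$ in degree $\wt u$. The iterate formula shows that $u\mapsto u(y)$ is multiplicative for the product $a_{(-1)}b$, and this map vanishes on $L_{-1}W$. So it induces an algebra homomorphism $\CC[\cS]\rightarrow R((y))$. In particular, $R$ is generated by the coefficients of $w^1(y),\ldots,w^r(y)$. By \eqref{eqn:relations},
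\begin{equation}\label{eqn:pole_bound}
u_n(a,b)(y)\in y^{-2N}R[[y]]\qquad\text{for all}\ n\geq 0,
\end{equation}
where $N$ depends on $a$ and $b$ but not on $n$.

We claim that the coefficients of the negative powers of $y$ in the $w^i(y)$ are nilpotent. Suppose not. Since $R$ has countable dimension over $\CC$, there is a homomorphism $\chi:R\rightarrow\CC$ such that some $\chi(w^i(y))$ has a pole. Let $\tau>0$ be the maximum over $i$ of the pole order of $\chi(w^i(y))$ divided by $d_i$. Let $s\in\cS$ be the point whose $i$th coordinate is the coefficient of $y^{-\tau d_i}$ in $\chi(w^i(y))$. Then $s\neq f$. By homogeneity, the coefficient of $y^{-\tau n}$ in $\chi(u(y))$ is $\eps_s(u)$ for every $u\in W_{(n)}$. So \eqref{eqn:pole_bound} gives $\eps_s(u_n(a,b))=0$ for all $n>2N/\tau$. This contradicts Proposition \ref{prop:nonvanishing} and proves the claim.

Only finitely many of these polar coefficients are non-zero. Hence $R$ is a finitely generated module over the subalgebra generated by the remaining coefficients. It follows that there are finitely many $t$-homogeneous vectors $v_1,\ldots,v_m$ such that $\til{M}$ is spanned by the vectors
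\begin{equation*}
w^{i_1}_{(-n_1)}\cdots w^{i_l}_{(-n_l)}v_j,\qquad n_1,\ldots,n_l\geq 1.
\end{equation*}
So $\til{M}$ is $C_1$-cofinite, and its $t$-grading is bounded below with finite-dimensional homogeneous spaces. Finally, $L_0$ minus the $t$-degree is a graded module endomorphism of $\til{M}$. It satisfies a polynomial equation on $\til{v}$, and therefore on all of $\til{M}$. Thus $\til{M}$ is a grading-restricted generalized module.
\end{proof}

\section{The \texorpdfstring{$W$}{W}-algebra at level \texorpdfstring{$-h^\vee-1/p$}{-h-1/p} as an orbifold}\label{sec:orbifold}

From now on, $\g$ is simply laced and $\kappa=-1/p$ with $p\in\ZZ_+$. Let $L=\sqrt{p}\,Q$, and for $\gamma\in P/Q$ let $V_\gamma$ be the simple $V_L$-module of the coset $\sqrt{p}\,\gamma$. By Theorem \ref{thm:KL} in Appendix \ref{app:KL}, there is a symmetric tensor equivalence $\cF$ from $\rep G$ to a category of $V^k(\g)\otimes V_L$-modules with trivial twist, such that $\cF(E_\lambda)=\VV_\lambda\otimes V_{\lambda+Q}$.

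We apply $\cF$ to the coordinate ring $\CC[G]$. By \cite[Theorem 7.5]{CMY}, the resulting commutative algebra is a conformal vertex algebra
\begin{equation*}
\til{B}=\bigoplus_{\gamma\in P/Q}\til{A}_\gamma\otimes V_\gamma,\qquad\til{A}_\gamma=\bigoplus_{\lambda\in P_+\cap\gamma}E_\lambda^*\otimes\VV_\lambda.
\end{equation*}
The second regular action on $\CC[G]$ gives an action of $G$ on $\til{B}$ by automorphisms. The commutant of $V_L$ is $\til{A}=\til{A}_Q$, and each $\til{A}_\gamma$ is an $\til{A}$-module. We now apply Drinfeld-Sokolov reduction:
\begin{equation*}
A=\cW(-p)_Q:=H(\til{A}),\qquad A_\gamma:=H(\til{A}_\gamma),\qquad B:=H(\til{B})=\bigoplus_{\gamma\in P/Q}A_\gamma\otimes V_\gamma.
\end{equation*}
Thus $A$ is a conformal vertex algebra with $A^G=W$ and with the decomposition in Theorem \ref{thm:main2}(1). We will prove in Section \ref{sec:simple} that it is simple.

We identify $E_{\lambda^*}^*$ with $E_\lambda$, and we write $\lbrace e_i\rbrace$, $\lbrace e^i\rbrace$ for dual bases of $E_\lambda$, $E_\lambda^*$.

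\begin{lem}\label{lem:OPE}
Let $\lambda\in P_+\cap Q$.
\begin{enumerate}
\item Up to a non-zero constant depending only on $\lambda$, we have
\begin{equation*}
\sum_i Y_A(e^i\otimes a,x)(e_i\otimes b)=\cE_\lambda(a,x)b,\qquad a\in T_\lambda,\ b\in T_{\lambda^*}.
\end{equation*}

\item There are finitely many $a_l\in T_\lambda$, $b_l\in T_{\lambda^*}$, and $m_l\in\ZZ$ such that
\begin{equation*}
\sum_l(e\otimes a_l)_{(m_l)}(e'\otimes b_l)=\langle e,e'\rangle\vac,\qquad e\in E_\lambda^*,\ e'\in E_\lambda.
\end{equation*}
\end{enumerate}
Moreover, for every $\gamma\in P/Q$, the product of $A_\gamma\otimes V_\gamma$ with $A_{-\gamma}\otimes V_{-\gamma}$ in $B$ is non-zero.
\end{lem}
\begin{proof}
First let $\lambda\in P_+$ be arbitrary. Since $\cF$ is a tensor functor, the vertex operator of $\til{B}$ identifies $\cF(E_\lambda)\tens\cF(E_{\lambda^*})$ with $\Hom_G(E_\lambda^*\otimes E_\lambda,\til{B})$. Evaluation at $\sum_i e^i\otimes e_i$ maps this module onto $V^k(\g)\otimes V_L$. The resulting intertwining operator is non-zero, so it is the tensor product of $\cY_\lambda$ with a non-zero lattice intertwining operator. Reduction gives (1). It also gives the last assertion, because $\cE_\lambda\neq 0$ by Proposition \ref{prop:nonvanishing}.

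For (2), let $\lambda\in Q$ and $E=E_\lambda\otimes E_\lambda^*$. The vertex operator of $\til{A}$ gives the tensor product intertwining operator $\cY$ of $\VV_\lambda$ and $\VV_{\lambda^*}$, with values in
\begin{equation*}
\Hom_G(E_\lambda^*\otimes E_\lambda,\til{A})\cong\VV_\lambda\tens\VV_{\lambda^*}\cong\VV(E).
\end{equation*}
Its leading terms induce an automorphism of $E$ (see Appendix \ref{app:KL}), which we may take to be the identity. So the series of Lemma \ref{lem:reduction} for $s=f$ has the form $\psi(x)=x^{\Omega/\kappa}(1+O(x))$, and it is invertible over $\CC((x))$. By that lemma, no non-zero functional on $E\cong T(E)/C_1(T(E))$ vanishes on the image of $H(\cY)$. By induction on conformal weight, this image is then all of $T(E)\cong\Hom_G(E_\lambda^*\otimes E_\lambda,A)$. In particular, it contains the map $e\otimes e'\mapsto\langle e,e'\rangle\vac$.
\end{proof}

By Lemma \ref{lem:OPE}(1) and \eqref{eqn:assoc}, every weak $A$-module has trivial $\lambda$-monodromy for all $\lambda\in P_+\cap Q$. So Theorem \ref{thm:main1} gives:

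\begin{cor}\label{cor:C1}
Every finitely generated $W$-submodule of a weak $A$-module is a $C_1$-cofinite grading-restricted generalized module.
\end{cor}

We also need the following consequence of a theorem of Arakawa:

\begin{lem}\label{lem:W_simple}
The vertex operator algebra $W$ is simple.
\end{lem}
\begin{proof}
Let $\cD$ be the algebra of chiral differential operators on $G$ at level $k$. The equivariant $W$-algebra $H(\cD)$ is simple \cite[Section 6]{Ar4}. As a $V^k(\g)$-module, $\cD$ is a union of objects of the Kazhdan-Lusztig category, which is semisimple by Lemma \ref{lem:KL_ss}. So $H(\cD)=\bigoplus_\lambda T_\lambda\otimes M_\lambda$ for certain multiplicity spaces $M_\lambda$, and each summand is stable under the translation operator $\partial$.

Let $I\subseteq W$ be a non-zero ideal. The vectors $a_{(n)}u$ with $a\in H(\cD)$ and $u\in I$ span a non-zero ideal of $H(\cD)$, which must contain $\vac$. By skew-symmetry, these vectors are combinations of vectors $\partial^j(u_{(m)}a)$. Projecting to $W\otimes M_0$, we get $\vac\in I\otimes M_0$. Thus $I=W$.
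\end{proof}

Let $\cC$ be the category of $\Gad$-equivariant weak $A$-modules, as defined in Appendix \ref{app:equivariant}. By Lemma \ref{lem:OPE}(2), Proposition \ref{prop:Galois} applies to $A$. So the functor $X\mapsto X^G$ from $\cC$ to weak $W$-modules is exact and fully faithful, and it identifies subobjects of $X$ with submodules of $X^G$. By Lemma \ref{lem:cover}, every $W$-module subquotient of a weak $A$-module has the form $X^G$.

For $X$ in $\cC$ and $\lambda\in P_+\cap Q$, there is an intertwining operator
\begin{equation*}
\cY_X(c,x)v=\sum_i e_i\otimes Y_X(e^i\otimes c,x)v\qquad\text{of type}\quad\binom{(E_\lambda\otimes X)^G}{T_\lambda\ \ X^G}.
\end{equation*}
It is surjective, since $X$ is spanned by the vectors $a_{(n)}v$ with $a\in A$ and $v\in X^G$.

\section{Intertwining operators involving \texorpdfstring{$T_\lambda$}{T(lambda)}}\label{sec:intw}

We first show that $\cY_X$ is universal. The proof uses only rational functions.

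\begin{thm}\label{thm:universal}
Let $\lambda\in P_+\cap Q$, and let $X$ be an object of $\cC$ such that $X^G$ is grading restricted. Let $\cY$ be an intertwining operator of type $\binom{M}{T_\lambda\,X^G}$, where $M$ is any grading-restricted generalized $W$-module.
\begin{enumerate}
\item The operator $\cY$ involves only integer powers of $x$ and no logarithms.
\item There is a unique homomorphism $\varphi:(E_\lambda\otimes X)^G\rightarrow M$ such that $\cY=\varphi\circ\cY_X$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $v'\in M'$ and set $\beta(a,v)=\langle v',\cY(a,1)v\rangle$ for $a\in T_\lambda$ and $v\in X^G$. For $u\in W_{(n)}$, the Jacobi identity shows that
\begin{equation*}
\beta(a,Y(u,y)v),\qquad\beta(Y(u,y-1)a,v),\qquad\langle v',Y(u,y)\cY(a,1)v\rangle
\end{equation*}
are the expansions at $0$, $1$, $\infty$ of one rational function $R_u(y)$, which has no other poles. Since $M$ is lower bounded, $R_u(y)=O(y^{C-n})$ at $\infty$, where $C$ depends only on $v'$.

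Take homogeneous $b\in T_{\lambda^*}$ and $c\in T_\lambda$, and let $u_n=u_n(b,c)$ be the coefficients of $\cE_{\lambda^*}(b,x)c$. Consider the series
\begin{equation*}
\big((x+y)\,y\,(x+y-1)(y-1)\big)^N\sum_{n\geq 0}R_{u_n}(y)\,x^n.
\end{equation*}
Both $X^G$ and $T_\lambda$ have trivial $\lambda^*$-monodromy. So for large $N$, the coefficient of each $x^n$ is regular at $y=0$ and $y=1$, and is thus a polynomial in $y$. Its degree is at most $4N+C-n$, so it vanishes for large $n$. The series is therefore a polynomial. With $z_1=x+y$ and $z_2=y$, it follows that
\begin{equation*}
x^{-\wt b-\wt c}\sum_{n\geq 0}R_{u_n}(y)\,x^n
\end{equation*}
is the expansion of a rational function $F_{a,b,c,v}(z_1,z_2)$ with poles only along $z_1=z_2$, $z_i=0$, and $z_i=1$. We extend $F$ linearly in $b$ and $c$, and we rescale it to absorb the constant in Lemma \ref{lem:OPE}(1).

Now apply \eqref{eqn:comm}, \eqref{eqn:assoc}, and Lemma \ref{lem:OPE}(1) to the $A$-module $X$. This shows that the expansion of $F_{a,b,c,v}$ in $\CC((z_1))((z_2))$ is
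\begin{equation}\label{eqn:exp_at_0}
\beta\Big(a,\ \sum_i Y_X(e_i\otimes b,z_1)Y_X(e^i\otimes c,z_2)v\Big).
\end{equation}
Next fix a non-zero $e\in E_\lambda^*$, identify $T_\lambda$ with $e\otimes T_\lambda\subseteq A$, and apply the same formulas to the $A$-module $A$. This shows that the expansion of $F_{a,b,c,v}$ in $\CC((z_2-1))((z_1-1))$ is
\begin{equation}\label{eqn:exp_at_1}
\beta\Big(\sum_i Y_A(e^i\otimes c,z_2-1)Y_A(e_i\otimes b,z_1-1)(e\otimes a),\ v\Big).
\end{equation}
In both cases, \eqref{eqn:assoc} shows that the sum over $i$ has coefficients in the module on which $\beta$ is defined.

By Lemma \ref{lem:OPE}(2) for $\lambda^*$, there are $b_l\in T_{\lambda^*}$, $a_l\in T_\lambda$, and $m_l\in\ZZ$ such that $\sum_l(e_i\otimes b_l)_{(m_l)}(e\otimes a_l)=\langle e_i,e\rangle\vac$. So by \eqref{eqn:exp_at_1}, the rational function on the left side of
\begin{equation}\label{eqn:recover}
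\sum_l\Res_{z_1=1}(z_1-1)^{m_l}F_{a_l,b_l,c,v}(z_1,z_2)=\langle v',\cY(c,z_2)v\rangle
\end{equation}
has expansion $\beta(e^{(z_2-1)L_{-1}}c,v)$ at $z_2=1$. This is the Taylor series of the right side, so \eqref{eqn:recover} holds. The right side is thus a rational function with no poles in $\CC^\times$, that is, a Laurent polynomial. This proves (1).

For (2), suppose a finite sum $\sum_j\Res_x x^{k_j}\cY_X(c_j,x)v_j$ vanishes. By \eqref{eqn:exp_at_0},
\begin{equation*}
\sum_j\Res_{z_2=0}z_2^{k_j}F_{a,b,c_j,v_j}(z_1,z_2)=0
\end{equation*}
for all $a$ and $b$. The residues at $z_1=1$ and at $z_2=0$ commute, since no other polar divisor passes through $(1,0)$. So \eqref{eqn:recover} gives $\sum_j\Res_x x^{k_j}\cY(c_j,x)v_j=0$. Since $\cY_X$ is surjective, there is a unique linear map $\varphi$ with $\cY=\varphi\circ\cY_X$. It is a $W$-module homomorphism by the commutator formula.
\end{proof}

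To use this theorem, we need a supply of intertwining operators. Let $R$ be either $\CC$ or $\CC[\epsilon]/(\epsilon^2)$, and let $\til{\nu}\in\h\otimes R$ reduce to $\nu\in\h$. Write $R_{\til{\nu}}$ for $R$ regarded as a $\Zhu(W)$-module by evaluation at $\til{\nu}$.

\begin{prop}\label{prop:Cartan}
Suppose $\mathrm{Re}\,\nu$ is dominant and $\lambda\in P_+$. Let $N$ be an $\NN$-graded $W$-module generated by $N(0)\cong R_{\til{\nu}}$. Then there are a grading-restricted $\NN$-graded module $M$ with $M(0)\cong R_{\til{\nu}+\lambda}$, an intertwining operator $\cY$ of type $\binom{M}{T_\lambda\,N}$, and a vector $t\in T_\lambda$, such that the component of $\cY(t,x)$ from $N(0)$ to $M(0)$ is multiplication by $x^{(\lambda,\til{\nu}-\nu_0)/\kappa}$.
\end{prop}
\begin{proof}
Let $\cM$ be the generalized Verma module with $\cM(0)=R_{\til{\nu}}$. It maps to the Fock module $\pi_{\til{\nu}}$ over $R$, and it maps onto $N$ with a kernel $J$ such that $J(0)=0$. Let $M$ be the quotient of $\pi_{\til{\nu}+\lambda}$ by its largest $W$-submodule with zero degree-$0$ part. Using the map $T_\lambda\rightarrow\pi_{\nu_0+\lambda}$ of Theorem \ref{thm:known}(3), the Heisenberg intertwining operator of type $\binom{\pi_{\til{\nu}+\lambda}}{\pi_{\nu_0+\lambda}\,\pi_{\til{\nu}}}$ gives an intertwining operator $\cY$ of type $\binom{M}{T_\lambda\,\cM}$. It has the required degree-$0$ component if $t$ maps to the generating vector. It remains to show that $\cY$ vanishes on $J$.

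Let $K\subseteq\cM$ be the submodule of vectors $v$ with $\cY(T_\lambda,x)v=0$. Suppose $\overline{J}=J/(J\cap K)$ is non-zero, with lowest degree $d\geq 1$. Then $\cY$ is non-zero on the submodule generated by $\overline{J}(d)$. By the choice of $M$, the image of this restriction meets $M(0)$. So Proposition \ref{prop:FZ} gives a non-zero map
\begin{equation*}
\Zhu(T_\lambda)\otimes_{\Zhu(W)}\overline{J}(d)\longrightarrow M(0).
\end{equation*}
By Theorem \ref{thm:known}(1), $\overline{J}(d)$ has a composition factor with character $\nu+\alpha$, where $\lambda-\alpha$ is a weight of $E_\lambda$. In particular, $\alpha$ is a sum of positive roots. Since $\kappa<0$, formula \eqref{eqn:weight} now gives
\begin{equation*}
d=\mathrm{Re}\big(h(\nu+\alpha)-h(\nu)\big)=\frac{2(\mathrm{Re}\,\nu,\alpha)+(\alpha,\alpha)}{2\kappa}\leq 0,
\end{equation*}
a contradiction.
\end{proof}

\begin{cor}\label{cor:integral}
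Every simple $W$-module subquotient of a weak $A$-module is isomorphic to $\cL(\nu)$ for a dominant $\nu\in\frac{1}{p}P$. Every finitely generated $W$-submodule of a weak $A$-module has finite length.
\end{cor}
\begin{proof}
By Corollary \ref{cor:C1}, a simple subquotient is isomorphic to some $\cL(\nu)$, and we may take $\mathrm{Re}\,\nu$ dominant. It also has the form $X^G$. By Proposition \ref{prop:Cartan} and Theorem \ref{thm:universal}(1), $p(\lambda,\nu-\nu_0)\in\ZZ$ for all $\lambda\in P_+\cap Q$. Since $p\nu_0=(p+1)\rho$, we get $p\nu\in P$.

In particular $\nu$ is real, so $h(\nu)\leq\frac{p}{2}(\nu_0,\nu_0)$. In a finitely generated grading-restricted module, the weight spaces below this bound have finite total dimension, and this dimension bounds the length.
\end{proof}

\section{Simple weak modules for \texorpdfstring{$\cW(-p)_Q$}{W(-p)}}\label{sec:simple}

The main step is an analogue of Steinberg's tensor product theorem.

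\begin{prop}\label{prop:Steinberg}
Every simple object $X$ of $\cC$ is isomorphic to $E_\mu\otimes M$ for some $\mu\in P_+$ and some $G$-equivariant weak $A$-module $M$ which is simple as an $A$-module.
\end{prop}
\begin{proof}
The $W$-module $N=X^G$ is simple and $C_1$-cofinite. Let $X_1$ be another simple object, with $N_1=X_1^G$. Since $X$ is generated by one invariant vector, $\Hom_A(X,X_1)$ embeds equivariantly in $X_1$, so it is an algebraic $\Gad$-module. By full faithfulness and Theorem \ref{thm:universal}(2),
\begin{equation}\label{eqn:Hom}
\Hom_G(E_\lambda,\Hom_A(X,X_1))\cong\Hom_\cC(E_\lambda\otimes X,X_1)\cong I\binom{N_1}{T_\lambda\,N}
\end{equation}
for $\lambda\in P_+\cap Q$. These spaces are finite dimensional by Proposition \ref{prop:FZ}.

We claim that $\cR=\End_A(X)$ is finite dimensional. If $E_\lambda$ occurs in $\cR$, then \eqref{eqn:Hom} and \eqref{eqn:S3} give a non-zero intertwining operator of type $\binom{T_\lambda'}{N\,N'}$. Let $K$ be its image. By Proposition \ref{prop:FZ}, the lowest weight space of $K$ is a quotient of the finite-dimensional module $\Zhu(N)\otimes_{\Zhu(W)}N'(0)$. So the lowest weight of $K$ lies in a finite set which does not depend on $\lambda$. On the other hand, $K'$ is a non-zero quotient of $T_\lambda$, and by Theorem \ref{thm:C2}, $T_\lambda$ is generated in weights at most
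\begin{equation*}
-\frac{p}{2}c_\lambda+(\lambda,\rho)\leq-\frac{p}{2}(\lambda,\lambda).
\end{equation*}
This bounds $\lambda$ and proves the claim.

The radical of $\cR$ is nilpotent and $G$-stable, so it maps $X$ into a proper subobject. Thus $\cR$ is semisimple. The connected group $G$ fixes its central idempotents, and $\cR^G=\End_W(N)=\CC$, so $\cR$ is a matrix algebra. Since $G$ is simply connected and $\cR^G=\CC$, we get $\cR\cong\End(E_\mu)$ as $G$-algebras for some $\mu\in P_+$. Hence $X\cong E_\mu\otimes M$, where $M=\Hom_\cR(E_\mu,X)$ is $G$-equivariant, has no proper non-zero $G$-stable submodule, and satisfies $\End_A(M)=\CC$.

It remains to show that every non-zero $A$-submodule $U\subseteq M$ equals $M$. By Corollary \ref{cor:integral}, $U$ contains a simple $W$-module $N_1$. By Lemma \ref{lem:cover}, there is a simple object $X_1$ with $X_1^G=N_1$ and a non-zero $A$-module map $X_1\rightarrow U$. Writing $X_1=E_{\mu_1}\otimes M_1$ as above, we get a non-zero map $\varphi:M_1\rightarrow U$.

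In particular $\Hom_A(X_1,X)\neq 0$, so $I\binom{N}{T_\lambda\,N_1}\neq 0$ for some $\lambda$. Take adjoints and twist by $\sigma$. By \eqref{eqn:S3} and \eqref{eqn:sigma}, this gives $I\binom{N_1}{T_{\lambda^*}\,N}\neq 0$, so $\Hom_A(M,M_1)\neq 0$ by \eqref{eqn:Hom}. The sum of the images of all maps $M\rightarrow M_1$ is then non-zero and $G$-stable, so it is $M_1$. Thus one of these maps has non-zero composition with $\varphi$. This composition is a non-zero scalar on $M$ with image in $U$, so $U=M$.
\end{proof}

Now let $M$ be any $G$-equivariant weak $A$-module which is simple over $A$. It has countable dimension, so $\End_A(M)=\CC$, and the center of $G$ acts on it by a character. Thus there is a coset $\gamma\in P/Q$ such that
\begin{equation}\label{eqn:Schur_Weyl}
M=\bigoplus_{\xi\in P_+\cap\gamma}E_\xi^*\otimes M_\xi,\qquad M_\xi=(E_\xi\otimes M)^G.
\end{equation}
The $A$-submodules of $E_\xi\otimes M$ correspond to subspaces of $E_\xi$. So the $E_\xi\otimes M$ are pairwise non-isomorphic simple objects of $\cC$, and the $M_\xi$ are pairwise non-isomorphic simple $W$-modules.

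\begin{prop}\label{prop:simple}
The vertex algebras $A$ and $B$ and the $A$-modules $A_\gamma$ are simple. Moreover, $T_\lambda\cong\cL(\nu_0+\lambda)$ for all $\lambda\in P_+$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:W_simple}, $A$ is a simple object of $\cC$. The algebra $\End_A(A)$ is the center of $A$, so it is commutative. Hence $\mu=0$ in Proposition \ref{prop:Steinberg}, and $A$ is simple.

Let $Z$ be the center of $G$. Then $B^Z=A\otimes V_L$ is simple. The products of $A_\gamma\otimes V_\gamma$ with $A_{-\gamma}\otimes V_{-\gamma}$ span an ideal of $B^Z$, which is non-zero by Lemma \ref{lem:OPE} and so contains $\vac$. Thus Proposition \ref{prop:Galois} applies to the action of $Z$ on $B$. It shows that $B$ is a simple $Z$-equivariant module. The twists of $B$ by characters of $Z$ are then also simple, and their invariants are the modules $A_\gamma\otimes V_\gamma$. So each $A_\gamma$ is simple. Since the $B^Z$-modules $A_\gamma\otimes V_\gamma$ are pairwise non-isomorphic, every ideal of $B$ is $Z$-stable, and so $B$ is simple.

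Finally, \eqref{eqn:Schur_Weyl} for $M=A_\gamma$ shows that $T_\lambda$ is simple, and Theorem \ref{thm:known}(3) gives its highest weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Part (1) is Proposition \ref{prop:simple}, and the first assertion of (2) follows from Corollaries \ref{cor:C1} and \ref{cor:integral}. Let $M$ be a finitely generated weak $A$-module. Its generators span a finite-length $W$-submodule, so by Lemma \ref{lem:cover}, $M$ is a quotient of a finite-length object of $\cC$. By Proposition \ref{prop:Steinberg}, $M$ has finite length and its composition factors are $G$-equivariant. This proves (2). It also shows that every simple module has a decomposition \eqref{eqn:Schur_Weyl}, and so is semisimple over $W$.

To count the simple modules, let $M$ be simple, and suppose $M_\xi\cong\cL(\nu)$ with $\nu$ dominant. Let $\lambda\in P_+\cap Q$. By Proposition \ref{prop:Cartan} and Theorem \ref{thm:universal}(2), $\cL(\nu+\lambda)$ is a subquotient of $(E_\lambda\otimes E_\xi\otimes M)^G$. Hence
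\begin{equation}\label{eqn:translate}
\cL(\nu+\lambda)\cong M_{\xi'}\quad\text{for some}\ \xi'\in P_+\cap\gamma\ \text{with}\ \vert\xi'-\lambda\vert\leq\vert\xi\vert.
\end{equation}
The map $\lambda\mapsto\xi'$ is injective and moves points by a bounded distance, so its image has density one in $P_+\cap\gamma$. Two subsets of density one must intersect. Therefore the coset $\nu+Q\in\frac{1}{p}P/Q$ does not depend on $\xi$, and we call it the class of $M$.

If two simple modules have the same class, then by \eqref{eqn:translate} they have a simple $W$-submodule in common. By full faithfulness, the corresponding simple objects of $\cC$ are isomorphic, and hence so are the two modules.

Finally, every class occurs. Indeed, $\mu\in P_+$ acts on $\til{A}$ with integer eigenvalues, so the spectral flow of $\til{A}$ by $\mu$ is a weak $\til{A}$-module \cite{Li3}. Its reduction is a weak $A$-module containing $T_{0,\mu}$. By Theorem \ref{thm:known}(3), this module has a subquotient $\cL(\nu_0+\mu/p)$, which then occurs in a simple $A$-module by Proposition \ref{prop:Steinberg}. The dominant weights $\nu_0+\mu/p$ represent all of $\frac{1}{p}P/Q$, a group of order $p^r\vert P/Q\vert$.
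\end{proof}

\begin{rem}
It is asked in \cite[Section 7]{MY} whether the algebras $\cW(-p)$ are $C_2$-cofinite. The algebra $A$ is, but for a reason that gives no information about its modules. Take $0\neq\lambda\in P_+\cap Q$. Since $T_\lambda$ and $T_{\lambda^*}$ are simple, $\cE_\lambda$ pairs their lowest weight vectors non-trivially. So $\vac$ is a sum of vectors $a_{(2h-1)}b$ with $h=h(\nu_0+\lambda)<0$, and therefore $C_2(A)=A$. A similar phenomenon occurs for lattices which are not positive definite \cite{JY}.
\end{rem}

\section{Regularity of \texorpdfstring{$\cW(-1)_Q$}{W(-1)}}\label{sec:regular}

In this section $p=1$, so that $T_\lambda\cong\cL(\lambda+2\rho)$. By Theorem \ref{thm:main2}(3), the $\vert P/Q\vert$ modules $A_\gamma$ exhaust the simple weak $A$-modules. So the simple objects of $\cC$ are
\begin{equation*}
X_\mu=E_\mu\otimes A_{\mu+Q},\qquad\mu\in P_+,
\end{equation*}
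and $X_\mu^G\cong T_\mu$. We show that there are no extensions between them, starting with two cases which can be checked on $W$-modules.

\begin{lem}\label{lem:ext}
We have $\Ext^1_\cC(X_\mu,X_{\mu'})=0$ if $\mu-\mu'\notin Q$ or if $\mu=\mu'$.
\end{lem}
\begin{proof}
Let $X$ be an extension and let $N=X^G$. It is enough to split
\begin{equation*}
0\longrightarrow T_{\mu'}\longrightarrow N\longrightarrow T_\mu\longrightarrow 0.
\end{equation*}

Suppose $\mu-\mu'\notin Q$. Replacing $N$ by $(N')^\sigma$ if necessary, we may assume that the lowest weight of $T_\mu$ is at most that of $T_{\mu'}$. Then the lowest weight vector of $T_\mu$ lifts to a highest-weight vector of $N$. By Theorem \ref{thm:known}(2), the submodule it generates does not contain $T_{\mu'}$, so the sequence splits.

Now suppose $\mu=\mu'$. If the two-dimensional $\Zhu(W)$-module $N(0)$ is semisimple, then a vector of $N(0)$ outside the submodule $T_\mu$ generates a complement. Otherwise, since $\mu+2\rho$ is a regular weight, $N(0)\cong R_{\til{\nu}}$ with $\til{\nu}=\mu+2\rho+\epsilon\delta$ for some non-zero $\delta\in\h$. Choose $\lambda\in P_+\cap Q$ with $(\lambda,\delta)\neq 0$. Since $N(0)$ generates $N$, Proposition \ref{prop:Cartan} gives an intertwining operator on $T_\lambda\otimes N$ with degree-$0$ component
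\begin{equation*}
x^{-(\lambda,\mu)}\big(1-\epsilon(\lambda,\delta)\log x\big).
\end{equation*}
This contradicts Theorem \ref{thm:universal}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
We compute $\Ext^1$ in the category of $G$-equivariant weak $A$-modules, which contains $\cC$ as a direct summand. Tensoring with a finite-dimensional $G$-module is exact and is adjoint to tensoring with the dual. So for $\mu,\mu'\in P_+\cap\gamma$,
\begin{equation}\label{eqn:ext_adj}
\Ext^1(X_\mu,X_{\mu'})\cong\bigoplus_{\zeta\in P_+\cap Q}\Hom_G(E_\zeta,E_\mu^*\otimes E_{\mu'})\otimes\Ext^1(A_\gamma,E_\zeta\otimes A_\gamma).
\end{equation}
Fix $\zeta\in P_+\cap Q$. If $\mu\in P_+\cap\gamma$ is far enough from the walls, the multiplicity of $E_\zeta$ in $E_\mu^*\otimes E_\mu$ is the dimension of the zero weight space of $E_\zeta$, which is positive. So Lemma \ref{lem:ext} and \eqref{eqn:ext_adj} with $\mu=\mu'$ give $\Ext^1(A_\gamma,E_\zeta\otimes A_\gamma)=0$. Using \eqref{eqn:ext_adj} and Lemma \ref{lem:ext} again, we get $\Ext^1(X_\mu,X_{\mu'})=0$ for all $\mu$ and $\mu'$.

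By Corollary \ref{cor:integral}, every object of $\cC$ is a union of finite-length subobjects. So every object of $\cC$ is a direct sum of objects $X_\mu$, and thus is a direct sum of modules $A_\gamma$. By Lemma \ref{lem:cover}, every weak $A$-module is a quotient of an object of $\cC$, so it too is a direct sum of modules $A_\gamma$.

For $\g=\mathfrak{sl}_2$, $W$ is the Virasoro vertex operator algebra of central charge $25$, and $A$ is a simple extension with the same decomposition as $\cW(-1)$. So $A\cong\cW(-1)$ by the uniqueness assertion of \cite[Theorem 1.3(1)]{MY}.
\end{proof}

\begin{rem}
The algebra $\cW(-1)$ is a semisimple Virasoro module whose primary vectors have weight at most $0$, and its vacuum summand has no vectors of weight $1$. So it has no non-zero vector $a$ of weight $1$ such that $L_n a\in\CC\vac$ for all $n\geq 1$. In particular, as a conformal vertex algebra, it is not an extension of the tensor product of a non-trivial lattice vertex algebra with another conformal vertex algebra.
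\end{rem}

\section{A holomorphic extension and the chiral universal centralizer}\label{sec:centralizer}

We keep $p=1$, and we now give $V_Q$ its standard conformal vector. The lowest weight of $T_\lambda$ is congruent to $-\frac{1}{2}(\lambda,\lambda)$ modulo $\ZZ$. So $B$ is a $\ZZ$-graded conformal vertex algebra, with central charge $2r+48(\rho,\rho)$. It is simple by Proposition \ref{prop:simple}.

\begin{proof}[Proof of Theorem \ref{thm:main4}]
Let $M$ be a non-zero weak $B$-module. Since $V_Q$ is regular \cite{DLM}, we have $M=\bigoplus_\delta M^\delta\otimes V_\delta$ for weak $A$-modules $M^\delta$. Since $B$ is simple, $Y(b,x)v\neq 0$ for all non-zero $b\in B$ and $v\in M$. The lattice fusion rules then show that $M^0\neq 0$.

By Theorem \ref{thm:main3}, each $M^\delta$ is a direct sum of modules $A_\gamma$. Suppose $T_\mu\subseteq M^0$, and let $\lambda\in P_+$. The action of $T_\lambda\otimes V_{\lambda+Q}\subseteq B$ on $T_\mu\otimes V_Q$ is non-zero. So it gives a non-zero intertwining operator of some type $\binom{T_\xi}{T_\lambda\,T_\mu}$ which involves only integer powers of $x$. By Theorem \ref{thm:known}(1), $\xi\in\lambda+\mu+Q$. Comparing conformal weights modulo $\ZZ$, we get $(\lambda,\mu)\in\ZZ$. This holds for all $\lambda\in P_+$, so $\mu\in Q$.

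Thus $M^0$ is a direct sum of copies of $A$, and $M^0\otimes V_Q$ is generated by vectors annihilated by $L_{-1}$. Each such vector generates a copy of $B$ \cite[Section 4.7]{LL}. The quotient of $M$ by the sum of these copies has no $V_Q$-component of type $V_0$, so it is zero by the first paragraph. Hence $M$ is a direct sum of copies of $B$.

Now let $\g=\mathfrak{sl}_2$. The zero modes of the currents of $V_Q$ exponentiate to a second action of $SL_2(\CC)$ on $B$, which commutes with the first. Under this action, $V_\gamma=\bigoplus_{\lambda\in P_+\cap\gamma}E_\lambda\otimes\cL^{(1)}_\lambda$, where the $\cL^{(1)}_\lambda$ are the simple $C_1$-cofinite Virasoro modules of central charge $1$ (see \cite[Appendix B]{MY}). The diagonal action factors through $PSL_2(\CC)$, and its fixed-point subalgebra is
\begin{equation*}
\bigoplus_{\lambda\in P_+}T_\lambda\otimes\cL^{(1)}_\lambda.
\end{equation*}
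This subalgebra is simple. Indeed, any non-zero invariant vector $v$ satisfies $\vac=\sum_j b^j_{(n_j)}v$ for some $b^j\in B$, and we may replace the $b^j$ by their invariant parts. So it is isomorphic to $\mathbf{I}^{-1}_{SL_2}$ by \cite[Theorem 1.4(1)]{MY}.
\end{proof}

\appendix

\section{Equivariant weak modules}\label{app:equivariant}

Let a reductive group $\Gamma$ act algebraically on a vertex algebra $V$ by automorphisms. A \textit{$\Gamma$-equivariant weak module} is a weak $V$-module $X$ with an algebraic $\Gamma$-action such that $g(a_{(n)}v)=(ga)_{(n)}gv$.

\begin{prop}\label{prop:Galois}
Suppose that for each simple $\Gamma$-module $E$, there are finitely many $\Gamma$-maps $a_l:E\rightarrow V$ and $b_l:E^*\rightarrow V$ and integers $m_l$ such that
\begin{equation*}
\sum_l a_l(e)_{(m_l)}b_l(e')=\langle e,e'\rangle\vac,\qquad e\in E,\ e'\in E^*.
\end{equation*}
Then $X\mapsto X^\Gamma$ is an exact and fully faithful functor from equivariant weak $V$-modules to weak $V^\Gamma$-modules. It gives a bijection from the subobjects of $X$ to the submodules of $X^\Gamma$, and $X^\Gamma$ generates $X$.
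\end{prop}
\begin{proof}
The functor is exact because $\Gamma$ is reductive. Suppose $X^\Gamma=0$, and let $\varphi:E\rightarrow X$ be a $\Gamma$-map with $E$ simple. Then $\sum_i Y(b_l(e^i),z)\varphi(e_i)$ vanishes, since its coefficients are invariant. By \eqref{eqn:comm} and \eqref{eqn:assoc},
\begin{equation*}
\sum_i Y\big(a_l(e)_{(m_l)}b_l(e^i),z\big)\varphi(e_i)=0
\end{equation*}
for all $e\in E$. Summing over $l$ gives $\varphi(e)=0$. So $X^\Gamma=0$ implies $X=0$, and by exactness every object is generated by its invariants.

Let $N\subseteq X^\Gamma$ be a submodule. The subobject generated by $N$ is spanned by the vectors $a_{(n)}v$ with $v\in N$. Projecting $a$ to $V^\Gamma$, we see that the invariants of this subobject are exactly $N$. This gives the bijection on subobjects.

The functor is faithful because $X^\Gamma$ generates $X$. Given a homomorphism $X_1^\Gamma\rightarrow X_2^\Gamma$, its graph generates a subobject of $X_1\oplus X_2$. The projection from this subobject to $X_1$ is an isomorphism on invariants, so it is an isomorphism. Thus the homomorphism extends to $X_1$.
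\end{proof}

\begin{lem}\label{lem:cover}
For every weak $V$-module $M$, there are an equivariant weak module $X$ and a surjective $V$-module map $X\rightarrow M$ which restricts to an isomorphism $X^\Gamma\rightarrow M$ of $V^\Gamma$-modules.
\end{lem}
\begin{proof}
Let $X=\CC[\Gamma]\otimes M$ be the space of regular maps $\varphi:\Gamma\rightarrow M$, with
\begin{equation*}
(a_{(n)}\varphi)(g)=(g^{-1}a)_{(n)}\varphi(g),\qquad(g'\varphi)(g)=\varphi(g'^{-1}g).
\end{equation*}
Lower truncation holds because the action on $V$ is locally finite, and the other axioms can be checked at each $g$. The invariants are the constant maps, and the required surjection is evaluation at the identity.
\end{proof}

\section{The Kazhdan-Lusztig category at level \texorpdfstring{$-h^\vee-1/p$}{-h-1/p}}\label{app:KL}

Let $\g$ be simply laced and $\kappa=-1/p$. The Kazhdan-Lusztig category $\mathrm{KL}$ consists of the finite-length $V^k(\g)$-modules whose composition factors are simple quotients of Weyl modules. It is a vertex algebraic braided tensor category \cite{KL, Zh, Hu}. The results of this appendix are what the Kazhdan-Lusztig equivalence predicts at $q=\pm 1$. We include proofs because the equivalence in \cite{KL} is subject to restrictions on the level.

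\begin{lem}\label{lem:KL_ss}
Each $\VV_\lambda$ is simple, and $\mathrm{KL}$ is semisimple.
\end{lem}
\begin{proof}
We use the Jantzen sum formula for generalized Verma modules \cite{Ja, GK1}. It has one term for each affine root $\alpha+m\delta$ with $m\geq 1$ such that $n=(\lambda+\rho,\alpha)+m\kappa$ is a positive integer. That term is the character induced from the Weyl character of the weight $\lambda-n\alpha$, placed in degree $mn$.

Here $m=pj$, where $j$ and $n$ are positive integers with $j+n=(\lambda+\rho,\alpha)$. Interchanging $j$ and $n$ preserves the degree $pjn$ and applies the reflection $s_\alpha$ to $\lambda+\rho-n\alpha$. So it changes the sign of the term. The sum therefore vanishes, and $\VV_\lambda$ is simple.

Given an extension of two Weyl modules, we may take contragredients to assume that the lowest weight of the quotient is at most that of the submodule. The lowest weight space of the quotient then lifts to a $\g$-submodule annihilated by the positive modes, and this splits the extension.
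\end{proof}

Since the Weyl modules are simple, taking leading terms identifies $I\binom{\VV_\xi}{\VV_\lambda\,\VV_\mu}$ with $\Hom_\g(E_\lambda\otimes E_\mu,E_\xi)$ \cite{FZ, Li1}. Thus $\VV_\lambda\tens\VV_\mu\cong\VV(E_\lambda\otimes E_\mu)$.

Let $L=\sqrt{p}\,Q$, and give $V_L$ the conformal vector for which $e^{\sqrt{p}\beta}$ has weight $\frac{p}{2}(\beta,\beta+2\rho)$. This shift does not change $L_{-1}$, the intertwining operators, or the braided tensor structure on $V_L$-modules. Let $\cK$ be the category of finite direct sums of the $V^k(\g)\otimes V_L$-modules $\VV_\lambda\otimes V_{\lambda+Q}$ for $\lambda\in P_+$. By \cite[Section 5]{CKM}, $\cK$ is a vertex algebraic braided tensor category, and it has the fusion rules of $G$. All conformal weights in $\cK$ are integers.

\begin{thm}\label{thm:KL}
There is a symmetric tensor equivalence $\cF:\rep G\rightarrow\cK$ such that $\cF(E_\lambda)\cong\VV_\lambda\otimes V_{\lambda+Q}$.
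\end{thm}
\begin{proof}
The twist $e^{2\pi iL_0}$ is trivial on $\cK$, so $\cK$ is symmetric by the balancing equation. For each simple object $X$, the unit is a direct summand of the tensor product of $X$ with another object, and $\dim\End(X^{\tens n})$ grows at most exponentially in $n$. So $\cK$ is rigid by \cite[Theorem 1.1]{EP}. By Deligne's theorem \cite{De}, $\cK\cong\rep(\Gamma,z)$ for an algebraic supergroup $\Gamma$ and an element $z$ which acts as the parity.

The supergroup $\Gamma$ is connected, because every non-trivial simple object generates infinitely many simple objects. Since $\cK$ is semisimple, $\Gamma$ is the product of a connected reductive group $\Gamma_0$ with supergroups $OSp(1\vert 2n_i)$ \cite{We}. Each factor $OSp(1\vert 2n)$ has the fusion rules of $SO(2n+1)$ \cite{RS}. An isomorphism of Grothendieck semirings of connected reductive groups is induced by an isomorphism of groups \cite{KLV}. So $G\cong\Gamma_0\times\prod_i SO(2n_i+1)$. Since $G$ is simply connected, there are no orthosymplectic factors. We get an equivalence $\rep(G,z)\cong\cK$ which acts as stated on simple objects, where $z\in G$ is central.

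It remains to show that $z=1$. In $\rep(G,z)$, the braiding acts on $E_{2\lambda}\subseteq E_\lambda\otimes E_\lambda$ by the scalar with which $z$ acts on $E_\lambda$. In $\cK$, let $v$ be the tensor product of a highest-weight vector of $\VV_\lambda$ with $e^{\sqrt{p}\lambda}$, and let $\cY$ be the intertwining operator onto the corresponding summand. Then $\cY(v,x)v$ has non-zero leading term of order $x^{-p(\lambda,\lambda)+p(\lambda,\lambda)}=x^0$. The braiding replaces this series by $e^{xL_{-1}}\cY(v,e^{\pi i}x)v$, which has the same leading term. So the scalar is $1$ for all $\lambda$, and $z=1$.
\end{proof}

\begin{thebibliography}{DLM}

\bibitem[ABD]{ABD} T. Abe, G. Buhl and C. Dong, Rationality, regularity, and $C_2$-cofiniteness, \textit{Trans. Amer. Math. Soc.} \textbf{356} (2004).

\bibitem[Ar1]{Ar1} T. Arakawa, Representation theory of $W$-algebras, \textit{Invent. Math.} \textbf{169} (2007).

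\bibitem[Ar2]{Ar2} T. Arakawa, Associated varieties of modules over Kac-Moody algebras and $C_2$-cofiniteness of $W$-algebras, \textit{Int. Math. Res. Not.} (2015).

\bibitem[Ar3]{Ar3} T. Arakawa, Rationality of $W$-algebras: principal nilpotent cases, \textit{Ann. of Math.} \textbf{182} (2015).

\bibitem[Ar4]{Ar4} T. Arakawa, Chiral algebras of class $\mathcal{S}$ and Moore-Tachikawa varieties, arXiv:1811.01577.

\bibitem[ACL]{ACL} T. Arakawa, T. Creutzig and A. Linshaw, $W$-algebras as coset vertex algebras, \textit{Invent. Math.} \textbf{218} (2019).

\bibitem[AF]{AF} T. Arakawa and E. Frenkel, Quantum Langlands duality of representations of $W$-algebras, \textit{Compos. Math.} \textbf{155} (2019).

\bibitem[AL]{AL} T. Arakawa and Hao Li, The Aganagic-Frenkel-Okounkov conjecture at irrational levels, arXiv:2612.23968.

\bibitem[AG]{AG} S. Arkhipov and D. Gaitsgory, Another realization of the category of modules over the small quantum group, \textit{Adv. Math.} \textbf{173} (2003).

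\bibitem[CKM]{CKM} T. Creutzig, S. Kanade and R. McRae, Gluing vertex algebras, \textit{Adv. Math.} \textbf{396} (2022).

\bibitem[CMY]{CMY} T. Creutzig, R. McRae and J. Yang, Direct limit completions of vertex tensor categories, \textit{Commun. Contemp. Math.} \textbf{24} (2022).

\bibitem[De]{De} P. Deligne, Cat\'egories tensorielles, \textit{Mosc. Math. J.} \textbf{2} (2002).

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Regularity of rational vertex operator algebras, \textit{Adv. Math.} \textbf{132} (1997).

\bibitem[DY]{DY} C. Dong and N. Yu, $\ZZ$-graded weak modules and regularity, \textit{Comm. Math. Phys.} \textbf{316} (2012).

\bibitem[EP]{EP} P. Etingof and D. Penneys, Rigidity of non-negligible objects of moderate growth in braided categories, arXiv:2412.17681.

\bibitem[FT]{FT} B. Feigin and I. Tipunin, Logarithmic CFTs connected with simple Lie algebras, arXiv:1002.5047.

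\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, \textit{Duke Math. J.} \textbf{66} (1992).

\bibitem[GK1]{GK1} M. Gorelik and V. Kac, On simplicity of vacuum modules, \textit{Adv. Math.} \textbf{211} (2007).

\bibitem[GK2]{GK2} M. Gorelik and V. Kac, On complete reducibility for infinite-dimensional Lie algebras, \textit{Adv. Math.} \textbf{226} (2011).

\bibitem[Hu]{Hu} Y.-Z. Huang, On the applicability of logarithmic tensor category theory, arXiv:1702.00133.

\bibitem[HLZ]{HLZ} Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor category theory, Parts I--VIII, preprints, 2010--2011.

\bibitem[HY]{HY} Y.-Z. Huang and J. Yang, Logarithmic intertwining operators and associative algebras, \textit{J. Pure Appl. Algebra} \textbf{216} (2012).

\bibitem[Ja]{Ja} J. C. Jantzen, Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren, \textit{Math. Ann.} \textbf{226} (1977).

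\bibitem[JY]{JY} P. Jitjankarn and G. Yamskulna, $C_2$-cofiniteness of the vertex algebra $V_L^+$ when $L$ is a non-degenerate even lattice, arXiv:0903.2458.

\bibitem[KLV]{KLV} D. Kazhdan, M. Larsen and Y. Varshavsky, The Tannakian formalism and the Langlands conjectures, \textit{Algebra Number Theory} \textbf{8} (2014).

\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, Tensor structures arising from affine Lie algebras, I--IV, \textit{J. Amer. Math. Soc.} \textbf{6} (1993) and \textbf{7} (1994).

\bibitem[Ko]{Ko} B. Kostant, On the tensor product of a finite and an infinite dimensional representation, \textit{J. Funct. Anal.} \textbf{20} (1975).

\bibitem[LL]{LL} J. Lepowsky and H. Li, \textit{Introduction to Vertex Operator Algebras and Their Representations}, Progr. Math. \textbf{227}, Birkh\"auser, 2004.

\bibitem[Li1]{Li1} H. Li, Determining fusion rules by $A(V)$-modules and bimodules, \textit{J. Algebra} \textbf{212} (1999).

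\bibitem[Li2]{Li2} H. Li, Vertex algebras and vertex Poisson algebras, \textit{Commun. Contemp. Math.} \textbf{6} (2004).

\bibitem[Li3]{Li3} H. Li, The physics superselection principle in vertex operator algebra theory, \textit{J. Algebra} \textbf{196} (1997).

\bibitem[Mc1]{Mc1} R. McRae, On the tensor structure of modules for compact orbifold vertex operator algebras, \textit{Math. Z.} \textbf{296} (2020).

\bibitem[Mc2]{Mc2} R. McRae, A general mirror equivalence theorem for coset vertex operator algebras, arXiv:2107.06577.

\bibitem[Mc3]{Mc3} R. McRae, Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras, arXiv:2611.17732.

\bibitem[MY]{MY} R. McRae and J. Yang, An $\mathfrak{sl}_2$-type tensor category for the Virasoro algebra at central charge $25$ and applications, arXiv:2202.07351.

\bibitem[RS]{RS} V. Rittenberg and M. Scheunert, A remarkable connection between the representations of the Lie superalgebras $\mathfrak{osp}(1,2n)$ and the Lie algebras $\mathfrak{o}(2n+1)$, \textit{Comm. Math. Phys.} \textbf{83} (1982).

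\bibitem[Su]{Su} S. Sugimoto, On the Feigin-Tipunin conjecture, \textit{Selecta Math.} \textbf{27} (2021).

\bibitem[We]{We} R. Weissauer, Semisimple algebraic tensor categories, arXiv:0909.1793.

\bibitem[Zh]{Zh} L. Zhang, Vertex tensor category structure on a category of Kazhdan-Lusztig, \textit{New York J. Math.} \textbf{14} (2008).

\end{thebibliography}

\end{document}
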